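\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\math.E}
\renewcommand{\En}{\mathcal{E}}
\newcommand{\Dn}{\mathcal{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Decay for the massive MKG system]{On the decay of large solutions of the massive Maxwell--Klein--Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the massive Maxwell--Klein--Gordon system in three space dimensions, and its Yang--Mills analogue. We prove that the scalar field of every finite-energy solution tends to zero in $L^q(\R^3)$ for $2<q\le 6$, with a universal bound on the number of time intervals during which it can be concentrated. We also prove that the local energy tends to zero, uniformly over all balls of fixed radius inside any cone narrower than the light cone. No smallness, symmetry, spatial decay or charge neutrality is assumed.
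\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
This paper concerns the long-time behavior of arbitrarily large solutions of the massive Maxwell--Klein--Gordon (MKG) system on $\R^{1+3}$,
\begin{equation}\label{mkg}
\begin{cases}
D^\mu D_\mu\phi=\phi,\\
\partial^\mu F_{\mu\nu}=\mathrm{Im}\big(\overline{\phi}\,D_\nu\phi\big).
\end{cases}
\end{equation}
The unknowns are a complex field $\phi$ and a real potential $A_\mu$, with $D_\mu=\partial_\mu+iA_\mu$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. Greek indices run over $0,\dots,3$ and are raised with $g=\mathrm{diag}(-1,1,1,1)$, Latin indices run over $1,2,3$, and $\Box=\partial^\mu\partial_\mu$. The mass has been scaled to one. The system describes spinless charged matter interacting with its own electromagnetic field.

\medskip

Our arguments do not use commutativity, so we work with a more general model. Let $G\subset U(d)$ be a compact Lie group whose Lie algebra $\mathfrak g$ carries an invariant inner product. A dot denotes both this product and the real inner product of $\mathbb C^d$. For $\phi$ with values in $\mathbb C^d$ and $A_\mu$ with values in $\mathfrak g$, put $D_\mu\phi=\partial_\mu\phi+A_\mu\phi$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$, and consider
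\begin{equation}\label{ym}
\begin{cases}
D^\mu D_\mu\phi=\phi,\\
\big(\partial^\mu F_{\mu\nu}+[A^\mu,F_{\mu\nu}]\big)\cdot a=D_\nu\phi\cdot(a\phi)\quad\hbox{for all }a\in\mathfrak g.
\end{cases}
\end{equation}
System \eqref{mkg} is the case $G=U(1)$. The stress-energy tensor is $T_{\mu\nu}=S_{\mu\nu}-\frac12g_{\mu\nu}\mathcal L$, where
\[
S_{\mu\nu}:=F_{\mu\alpha}\cdot F_\nu{}^\alpha-\tfrac14g_{\mu\nu}F_{\alpha\beta}\cdot F^{\alpha\beta}+D_\mu\phi\cdot D_\nu\phi,
\qquad \mathcal L:=D^\alpha\phi\cdot D_\alpha\phi+|\phi|^2 .
\]
Smooth solutions satisfy the classical identities
\begin{equation}\label{laws}
\partial_\mu T^{\mu\nu}=0,\qquad \Box|\phi|^2=2\mathcal L .
\end{equation}
We write $e:=T^{00}$ and $p^i:=T^{0i}$. If $\bE$ and $\bB$ are the electric and magnetic parts of $F$, the conserved energy is
\[
\En:=\int_{\R^3}e\,dx=\frac12\int_{\R^3}\Big(|\bE|^2+|\bB|^2+\sum_{\mu=0}^3|D_\mu\phi|^2+|\phi|^2\Big)dx .
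\]

Global existence for large smooth data is due to Eardley and Moncrief \cite{EM}. For MKG with finite-energy data it is due to Klainerman and Machedon \cite{KM}; see Selberg and Tesfahun \cite{ST} for the massive system in Lorenz gauge. In this paper a \emph{finite-energy solution} is a global solution such that $\phi\in H^1_{loc}(\R^{1+3})$, $A\in L^2_{loc}(\R^{1+3})$, the fields $\phi$, $D_\mu\phi$, $F_{\mu\nu}$ belong to $C(\R,L^2(\R^3))$, and \eqref{laws} holds in the sense of distributions. This class contains the smooth solutions of finite energy. Since \eqref{laws} is quadratic in these fields, it also contains their limits in the energy norm, and thus the solutions given by the finite-energy theory.

\medskip

Much less is known about the asymptotics. For the massless system, Yang and Yu \cite{YY} obtained sharp decay for large data with finite weighted energy. Their method relies on the concentration of the solution near the light cone, which fails when the mass is positive. For \eqref{mkg}, decay estimates were proved for small data by Psarelli \cite{Ps1} and by Klainerman, Wang and Yang \cite{KWY}. Fang, Wang and Yang \cite{FWY} allowed a large Maxwell field, but still required a small scalar field.

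When the scalar field is large, the available results are local in space. Glassey and Strauss \cite{GS} extended Morawetz's estimate \cite{Mo} to gauge fields and excluded localized lumps. Psarelli \cite{Ps2} showed that, for finite-energy solutions of \eqref{mkg}, the $L^2$ norm of $\phi$ and the energy decay on fixed bounded sets. Since matter may travel at any speed below one, this says little about the solution as a whole. To the best of our knowledge, it has remained open whether a large solution must disperse, that is, whether some Lebesgue norm of $\phi(t)$ over all of $\R^3$ must tend to zero.

\subsection{Main results}
Our first theorem answers this question in the full range allowed by the energy.

\begin{thm}\label{MT1}
Let $(A,\phi)$ be a finite-energy solution to \eqref{ym}, with energy $\En>0$. Then
\[
\lim_{t\to\pm\infty}\|\phi(t)\|_{L^q(\R^3)}=0\qquad\hbox{for every } 2<q\le6 .
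\]
More precisely, there is an absolute constant $C$ such that, for every $\varepsilon\in(0,1)$, the set
\[
\big\{t\in\R:\ \|\phi(t)\|_{L^6(\R^3)}>\varepsilon\,\En^{1/2}\big\}
\]
can be covered by at most $\exp(C\varepsilon^{-414})$ intervals of length one.
\end{thm}

\begin{rem}
The range of $q$ is optimal. Real free Klein--Gordon waves, with $A=0$, solve \eqref{mkg}. Their $L^2$ norm does not tend to zero, and their $L^q$ norm need not be finite for $q>6$. By invariance under time translations, no decay rate can depend on $\En$ alone, which is why the uniform statement counts exceptional times. We have not tried to optimize the exponent $414$.
\end{rem}

Our second theorem includes the gauge field and the derivatives of $\phi$.

\begin{thm}\label{MT2}
Let $(A,\phi)$ be a finite-energy solution to \eqref{ym}, and let $\delta\in(0,1)$ and $R\ge1$. Then
\[
\sum_{j\ge0}\Big(\sup_{2^j\le|t|<2^{j+1}}\ \sup_{|y|\le(1-\delta)|t|}\ \int_{|x-y|\le R}e(t,x)\,dx\Big)^7\le C_{\delta,R}\,\En^7 .
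\]
In particular,
\[
\lim_{t\to\pm\infty}\ \sup_{|y|\le(1-\delta)|t|}\ \int_{|x-y|\le R}e(t,x)\,dx=0 .
\]
\end{thm}

In the abelian case it follows that the interaction energy disappears.

\begin{cor}\label{cor}
Let $(A,\phi)$ be a finite-energy solution to \eqref{mkg} in Coulomb gauge, that is, $\partial^iA_i=0$ and $A_\mu(t)\in\dot H^1(\R^3)$. Then $\|\nabla A_0(t)\|_{L^2}$ and $\|A_\mu\phi(t)\|_{L^2}$ tend to zero as $t\to\pm\infty$, and
\[
\lim_{t\to\pm\infty}\frac12\int_{\R^3}\Big(|\partial_t\phi|^2+|\nabla\phi|^2+|\phi|^2+\sum_{i=1}^3\big(|\partial_tA_i|^2+|\nabla A_i|^2\big)\Big)dx=\En .
\]
\end{cor}

\begin{rem}
We do not prove pointwise decay rates or modified scattering for large localized data. Theorem \ref{MT2} also says nothing about the energy near the light cone.
\end{rem}

The proof centers virial identities on moving lines, as in the scheme used by Mart\'inez and Palacios \cite{MP} for the Zakharov--Rubenchik/Benney--Roskes system, which builds on Mu\~noz and Ponce \cite{MuPo}. They center virial functionals on the characteristic lines $x=\upsilon t$ of the underlying transport equations, use the product of an inner weight and a wider outer weight, and complement the modified momentum with a modified mean. This gives time integrability near each of these lines, for data of any size and without symmetry.

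Here every timelike line is a characteristic, and the inner weight is a Lorentz transform of the regularized Morawetz weight. Integrability along each line separately is not enough, because the solution could concentrate along a sparse sequence of points that no single line follows. The new step is to write the virial identity in a second form, as a weighted mean of $T^{\mu\nu}$ in which the derivatives fall on the outer weight. In that form it is continuous with respect to the velocity of the line, uniformly in time and up to the speed of light. One concentration therefore contributes to the virial integrals of a set of lines of fixed positive measure. Since each of these integrals is bounded by the energy, this can happen on only boundedly many dyadic time scales.

For defocusing Schr\"odinger equations, Visciglia \cite{Vi} deduced $L^q$ decay from the interaction Morawetz estimate of \cite{CKSTT}; we know of no such estimate for \eqref{ym}. Serre's compensated integrability \cite{Se} does not apply either, since the Maxwell stress tensor is not positive semi-definite. Our final counting argument is in the spirit of Bourgain \cite{Bo} and Tao \cite{Ta}.

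\section{Preliminary lemmas}

From now on $(A,\phi)$ is a finite-energy solution to \eqref{ym} with $\En>0$, and $f:=|\phi|$. The letters $c,C$ denote positive absolute constants, $\partial=(\partial_t,\nabla)$, and $B(y,r)$ is a closed ball in $\R^3$. Double integrals are taken in $(t,x)$. We shall use $|T^{\mu\nu}|\le Ce$, and the diamagnetic inequality
\begin{equation}\label{kato}
|X^\mu\partial_\mu f|\le|X^\mu D_\mu\phi|\quad\hbox{a.e., for every }X\in\R^{1+3},
\end{equation}
which holds because $\phi\cdot A_\mu\phi=0$.

\subsection{Virial identities}
For $v\in\R^3$ with $|v|<1$ and for $\lambda\ge0$, we define
\[
\sigma:=1-|v|^2,\qquad \Phi_{v,\lambda}(t,x):=\big(\lambda^2+|x-vt|^2-|v\times x|^2\big)^{1/2}.
\]
Let $\omega$ be a unit vector with $v=|v|\omega$, and let $N_v:=|v|\partial_t+\omega\cdot\nabla$. After a rotation we may take $\omega=(1,0,0)$ and write $x=(x_1,x_\perp)$. Primes refer to the rest frame of the line $x=vt$, with coordinates
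\[
t'=\sigma^{-1/2}(t-|v|x_1),\qquad x_1'=\sigma^{-1/2}(x_1-|v|t),\qquad x_\perp'=x_\perp .
\]
For $\lambda>0$ we put $W_{v,\lambda}:=\Box\Phi_{v,\lambda}$ and introduce the \emph{virial density}
\[
\Dn_{v,\lambda}:=S^{\mu\nu}\partial_\mu\partial_\nu\Phi_{v,\lambda}-\tfrac14f^2\,\Box W_{v,\lambda}.
\]

\begin{lem}\label{weights}
Let $|v|,|w|<1$ and $\lambda,\tilde\lambda>0$, and write $\Phi=\Phi_{v,\lambda}$, $W=W_{v,\lambda}$. Then
\begin{gather}
|\partial_t\Phi|\le1,\quad|\nabla\Phi|\le1,\quad 0\le W\le\frac{3}{|x-vt|},\quad|\partial W|\le\frac{C\sigma}{\Phi_{v,0}^2}\le\frac{C}{|x-vt|^2},\label{w1}\\
|\Phi_{v,\lambda}-\Phi_{w,\tilde\lambda}|\le|\lambda-\tilde\lambda|+C|v-w|^{1/2}(|t|+|x|).\label{w2}
\end{gather}
Moreover, almost everywhere,
\begin{equation}\label{pos}
\Dn_{v,\lambda}\ge\frac{\sigma\lambda^2}{\Phi^3}\Big(\sum_{i=1}^3|D_i'\phi|^2+\tfrac12|\bE'|^2+\tfrac12|\bB'|^2\Big)+\frac{15\,\sigma^2\lambda^4}{4\,\Phi^7}f^2\ \ge\ \frac{\lambda^2}{\Phi^3}|N_vf|^2 .
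\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{rest}
\Phi^2=\lambda^2+(x_1-|v|t)^2+\sigma|x_\perp|^2=\lambda^2+\sigma|x'|^2 .
\end{equation}
The first expression gives the bounds on $\partial_t\Phi$ and $\nabla\Phi$, and also $\Phi_{v,0}^2\ge\sigma|x-vt|^2$. By the second, $\Phi$ does not depend on $t'$, and its Hessian $H$ in $x'$ has the eigenvalues $\sigma\Phi^{-1}$ (twice) and $\sigma\lambda^2\Phi^{-3}\le\sigma\Phi^{-1}$. As $\Box$ acts on functions of $x'$ as the Laplacian, we find
\[
W=\sigma\big(2\Phi^{-1}+\lambda^2\Phi^{-3}\big),\qquad \Box W=-15\,\sigma^2\lambda^4\Phi^{-7},
\]
and \eqref{w1} follows. Next, $\Phi_{v,0}^2$ is a quadratic form in $(t,x)$ whose coefficients are polynomials in $v$. Hence
\[
|\Phi_{v,0}-\Phi_{w,0}|^2\le|\Phi_{v,0}^2-\Phi_{w,0}^2|\le C|v-w|(t^2+|x|^2),
\]
which implies \eqref{w2}.

The density $\Dn_{v,\lambda}$ is a Lorentz scalar, so we may evaluate it pointwise in the primed frame. There
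\[
S'_{ik}=\tfrac12\big(|\bE'|^2+|\bB'|^2\big)\delta_{ik}-\bE_i'\cdot\bE_k'-\bB_i'\cdot\bB_k'+D_i'\phi\cdot D_k'\phi ,
\]
and therefore
\[
\sum_{i,k}S'_{ik}H_{ik}\ge\Big(\tfrac12\operatorname{tr}H-\frac\sigma\Phi\Big)\big(|\bE'|^2+|\bB'|^2\big)+\frac{\sigma\lambda^2}{\Phi^3}\sum_i|D_i'\phi|^2 .
\]
Since $\frac12\operatorname{tr}H-\sigma\Phi^{-1}=\frac12\sigma\lambda^2\Phi^{-3}$, this is the first inequality in \eqref{pos}. The second follows from $\partial_{x_1'}=\sigma^{-1/2}N_v$ and \eqref{kato}.
\end{proof}

The last bound in \eqref{pos} does not degenerate as $|v|\to1$. This is what allows us to reach the light cone.

\begin{lem}\label{virial}
For $|v|<1$, $\lambda>0$ and $\zeta\in C_c^\infty(\R^{1+3})$,
\begin{align}
\iint\zeta\,\Dn_{v,\lambda}&=-\iint T^{\mu\nu}\,\partial_\mu\zeta\,\partial_\nu\Phi_{v,\lambda}+\mathcal R_{v,\lambda}(\zeta)\label{vir1}\\
&=\iint\Phi_{v,\lambda}\,T^{\mu\nu}\,\partial_\mu\partial_\nu\zeta+\mathcal R_{v,\lambda}(\zeta),\label{vir2}
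\end{align}
where
\[
\mathcal R_{v,\lambda}(\zeta):=\frac14\iint f^2\big(2\,\partial^\mu\zeta\,\partial_\mu W_{v,\lambda}+W_{v,\lambda}\Box\zeta\big).
\]
\end{lem}

\begin{proof}
We omit the subscripts. We test $\partial_\mu T^{\mu\nu}=0$ against $\zeta\partial_\nu\Phi$ and against $\Phi\partial_\nu\zeta$. As $T^{\mu\nu}$ is symmetric, we obtain
\[
\iint\zeta\,T^{\mu\nu}\partial_\mu\partial_\nu\Phi=-\iint T^{\mu\nu}\partial_\mu\zeta\,\partial_\nu\Phi=\iint\Phi\,T^{\mu\nu}\partial_\mu\partial_\nu\zeta .
\]
By the second identity in \eqref{laws}, the left-hand side equals
\[
\iint\zeta\,S^{\mu\nu}\partial_\mu\partial_\nu\Phi-\frac14\iint f^2\,\Box(\zeta W)=\iint\zeta\,\Dn-\mathcal R(\zeta).\qedhere
\]
\end{proof}

Identity \eqref{vir1} is the weak form of the evolution of a modified momentum, and it will give time integrability. Identity \eqref{vir2} will be used to compare different lines.

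\subsection{Uniform bounds}
We first record three consequences of the energy law.

\begin{lem}\label{energy}
The following properties hold.
\begin{enumerate}
\item For all $t,s\in\R$, we have $\|f(t)\|_{H^1}^2\le2\En$ and $\|f(t)-f(s)\|_{L^2}\le(2\En)^{1/2}|t-s|$.
\item If $K\subset\R^3$ is closed and $t,s\in\R$, then
\[
\int_Ke(s,x)\,dx\le\int_{\operatorname{dist}(x,K)\le|t-s|}e(t,x)\,dx .
\]
\item If $|v|<1$ and $I$ is a bounded interval, then
\[
\int_I\Big(\int_{\R^3}f^6(r+v\cdot x,x)\,dx\Big)^{1/3}dr\le C|I|\,\En .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from \eqref{kato} and the continuity of the fields in time. The gauge part of $p$ has length at most $|\bE||\bB|$, and the scalar part of $p^i$ is $-D_0\phi\cdot D_i\phi$. Thus, for $|v|\le1$,
\begin{equation}\label{dec}
e-v\cdot p\ge\frac12\sum_i|D_i\phi+v_iD_0\phi|^2+\frac12f^2\ge\frac12|\nabla f+v\,\partial_tf|^2+\frac12f^2 .
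\end{equation}
In particular $|p|\le e$. By approximation, every bounded Lipschitz function $\chi(t,x)$ satisfies
\[
\frac d{dt}\int\chi\,e\,dx=\int\big(e\,\partial_t\chi+p\cdot\nabla\chi\big)dx .
\]
For $t>s$, item (2) follows by taking for $\chi$ a non-increasing function of $\operatorname{dist}(x,K)-(t-s)$ and letting it tend to the indicator function of $(-\infty,0]$. The case $t<s$ is symmetric.

For (3), take $\chi=\chi_0(t-v\cdot x)$ with $\chi_0'=\mathbf 1_I$ and $0\le\chi_0\le|I|$. Then the integral of $e-v\cdot p$ over $\{t-v\cdot x\in I\}$ is at most $|I|\En$. By \eqref{dec}, the function $\tilde f(r,x):=f(r+v\cdot x,x)$ satisfies $\int_I\|\tilde f(r)\|_{H^1}^2dr\le2|I|\En$. The Sobolev inequality concludes the proof.
\end{proof}

For $\Lambda\ge1$, we say that $\zeta\in C_c^\infty(\R^{1+3})$ is a \emph{cutoff at scale $\Lambda$} if it is supported in $\{|t|\le4\Lambda,\ |x|\le4\Lambda\}$ and satisfies $|\partial\zeta|\le C\Lambda^{-1}$ and $|\partial^2\zeta|\le C\Lambda^{-2}$.

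\begin{lem}\label{morawetz}
For all $|v|<1$ and $\lambda>0$, and every cutoff $\zeta$ at scale $\Lambda\geq1$,
\[
\iint_{\R^{1+3}}\Dn_{v,\lambda}\le C\En\qquad\hbox{and}\qquad|\mathcal R_{v,\lambda}(\zeta)|\le C\En\Lambda^{-1/2}.
\]
\end{lem}

\begin{proof}
By Hardy's inequality and Lemma \ref{energy}(1), the integrals $\int f^2|x-vt|^{-2}dx$ and $\int f^2|x-vt|^{-1}dx$ are at most $C\En$ at each time. Hence \eqref{w1} gives
\begin{equation}\label{rem}
|\mathcal R_{v,\lambda}(\zeta)|\le\frac C\Lambda\iint_{|t|\le4\Lambda}\frac{\sigma f^2}{\Phi_{v,0}^2}+\frac{C\En}{\Lambda}\le C\En .
\end{equation}
The first term on the right of \eqref{vir1} is also at most $C\En$. We choose $\zeta\ge0$ equal to $1$ for $|t|,|x|\le\Lambda$ and let $\Lambda\to\infty$. Since $\Dn_{v,\lambda}\ge0$, the first estimate follows.

We now improve \eqref{rem}. For $\rho>0$, the estimate just proved and \eqref{pos}, both with $\lambda=\rho$, give
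\[
\iint_{\Phi_{v,0}\le\rho}f^2\le C\En\sigma^{-2}\rho^3 .
\]
On the other hand, by \eqref{rest} the set $\{\Phi_{v,0}\le\rho\}$ lies in the slab $\{|x_1-|v|t|\le\rho\}$, and
\[
\sup_{x_1}\int f^2dx_\perp\le\|f\|_{L^2}\|\partial_1f\|_{L^2}\le\En .
\]
So the integral of $f^2$ over $\{|t|\le4\Lambda,\ \Phi_{v,0}\le\rho\}$ is also at most $C\En\Lambda\rho$. Summing over the shells $\rho/2<\Phi_{v,0}\le\rho$, we get
\[
\iint_{|t|\le4\Lambda}\frac{\sigma f^2}{\Phi_{v,0}^2}\le C\En\sum_{\rho\in2^{\mathbb Z}}\min\Big\{\frac\rho\sigma,\frac{\Lambda\sigma}\rho\Big\}\le C\En\Lambda^{1/2}.
\]
Inserting this in \eqref{rem} proves the second estimate.
\end{proof}

\section{Proof of Theorem \ref{MT1}}

\subsection{Time integrability along all lines at once}
Fix $\zeta\in C_c^\infty(\R^{1+3})$ with $0\le\zeta\le1$, supported in $\{\frac14\le|t|\le4,\ |x|\le4\}$ and equal to $1$ on $\{\frac12\le|t|\le3,\ |x|\le3\}$. For integers $j\ge0$, let $\zeta_j(t,x):=\zeta(2^{-j}t,2^{-j}x)$ and
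\[
\mathcal J_j(v,\lambda):=\frac1\En\iint\zeta_j\,\Dn_{v,\lambda},\qquad\gamma_j:=\sup_{|v|<1,\ 0<\lambda\le1}\mathcal J_j(v,\lambda).
\]
The supports of the $\zeta_j$ have bounded overlap, so Lemma \ref{morawetz} yields
\begin{equation}\label{sumJ}
\sum_{j\ge0}\mathcal J_j(v,\lambda)\le C\qquad\hbox{for each fixed }(v,\lambda).
\end{equation}
The next proposition moves the supremum inside the sum. It is the main step of the paper.

\begin{prop}\label{key}
We have $\sum_{j\ge0}\gamma_j^7\le C$.
\end{prop}

\begin{proof}
Let $|v|,|w|<1$ and $0<\lambda\le1$. On the support of $\zeta_j$, \eqref{w2} gives
\[
|\Phi_{v,\lambda}-\Phi_{w,1}|\le1+C2^j|v-w|^{1/2}.
\]
Moreover $\iint|T^{\mu\nu}\partial_\mu\partial_\nu\zeta_j|\le C2^{-j}\En$. We subtract the identities \eqref{vir2} for $(v,\lambda)$ and for $(w,1)$, and bound both remainders by Lemma \ref{morawetz}. This gives an absolute constant $C_0$ such that
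\begin{equation}\label{stab}
|\mathcal J_j(v,\lambda)-\mathcal J_j(w,1)|\le C_0\big(|v-w|^{1/2}+2^{-j/2}\big).
\end{equation}
By \eqref{sumJ}, we may enlarge $C_0$ so that $\gamma_j\le C_0$ for all $j$.

Suppose that $\gamma_j>8C_02^{-j/2}$. Choose $(v,\lambda)$ with $\mathcal J_j(v,\lambda)\ge\gamma_j/2$, and put $r:=(\gamma_j/8C_0)^2<1$. By \eqref{stab}, we have $\mathcal J_j(w,1)\ge\gamma_j/4$ whenever $|w|<1$ and $|w-v|<r$. This set of velocities contains the open ball of radius $r/2$ centered at $(1-r/2)v$. Since $\mathcal J_j(\cdot,1)$ is continuous and non-negative, it follows that
\[
\int_{|w|<1}\mathcal J_j(w,1)\,dw\ge c\,\gamma_jr^3\ge c\,\gamma_j^7 .
\]
In either case, therefore,
\[
\gamma_j^7\le C\int_{|w|<1}\mathcal J_j(w,1)\,dw+C2^{-7j/2}.
\]
We sum over $j$ and apply \eqref{sumJ} under the integral sign.
\end{proof}

\subsection{Time integrability of the concentration of $|\phi|^2$}
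We measure the concentration of $\phi$ at a point $(s,y)$, on all scales up to one, by
\[
\Theta(s,y):=\frac1\En\,\sup_{0<\lambda\le1}\frac1{\lambda^2}\int_{B(y,\lambda)}f^2(s,x)\,dx .
\]
H\"older's inequality, the Sobolev inequality on $B(y,1)$ and \eqref{kato} give
\begin{equation}\label{thetaE}
\En\,\Theta(s,y)\le C\|f(s)\|_{L^6(B(y,1))}^2\le C\int_{B(y,1)}e(s,x)\,dx .
\end{equation}
In particular $\Theta\le C$. We split the open light cone into the pieces
\[
\Gamma_j:=\big\{(s,y):\ 2^j\le|s|<2^{j+1},\ |y|<|s|\big\}.
\]

\begin{prop}\label{conc}
We have $\sum_{j\ge0}\sup_{\Gamma_j}\Theta^{137}\le C$.
\end{prop}

\begin{proof}
Fix $(s,y)\in\Gamma_j$ and $0<\lambda\le1$, and set
\[
\theta:=\frac1{\En\lambda^2}\int_{B(y,\lambda)}f^2(s,x)\,dx,\qquad Q:=[s-\lambda,s+\lambda]\times B(y,\lambda).
\]
We claim that
\begin{equation}\label{claim}
\theta^{3/2}\le C\big(\gamma_j^{1/13}+2^{-j/3}\big).
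\end{equation}
As $\theta\le C$, we may assume that $j\ge2$ and $\gamma_j\le1$.

By Lemma \ref{energy}(1), the norm $\|f(t)\|_{L^2(B(y,\lambda))}$ is at least $\frac12\lambda(\theta\En)^{1/2}$ for $|t-s|\le c\lambda\theta^{1/2}$. Taking $c$ so small that $c\theta^{1/2}\le1$, we deduce
\begin{equation}\label{lower}
\iint_Qf^2\ge c\,\En\lambda^3\theta^{3/2}.
\end{equation}

For an upper bound we use the line through the origin and $(s,y)$, whose velocity is $v:=y/s$. We identify $N_v$ with the vector $N:=(|v|,\omega)$. For $1\le L\le2^{j-2}$, consider the tube
\[
U:=\bigcup_{0\le\tau\le L\lambda}(Q+\tau N).
\]
For almost every $z\in Q$, the fundamental theorem of calculus gives
\[
f^2(z)\le\frac2{L\lambda}\int_0^{L\lambda}f^2(z+\tau N)\,d\tau+2L\lambda\int_0^{L\lambda}|N_vf|^2(z+\tau N)\,d\tau .
\]
Since $|\omega|=1$, a given point belongs to $Q+\tau N$ only for $\tau$ in an interval of length at most $2\lambda$. Integrating over $Q$, we obtain
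\begin{equation}\label{tube}
\iint_Qf^2\le\frac4L\iint_Uf^2+4L\lambda^2\iint_U|N_vf|^2 .
\end{equation}

The function $t-v\cdot x$ is constant along $N$, so on $U$ it takes values in an interval of length $4\lambda$. The projection of $U$ on $\R^3$ has measure at most $CL\lambda^3$. By H\"older's inequality on each plane $t-v\cdot x=r$, and by Lemma \ref{energy}(3),
\[
\iint_Uf^2\le C(L\lambda^3)^{2/3}\lambda\,\En=CL^{2/3}\lambda^3\En .
\]
Next, on $U$ both $|t-s|$ and $|x-y|$ are at most $2L\lambda\le2^{j-1}$, so $\zeta_j=1$ there. Also $\Phi_{v,\lambda}\le5L\lambda$ on $U$, by \eqref{w1} and $\Phi_{v,\lambda}(s,y)=\lambda$. Hence \eqref{pos} yields
\[
\iint_U|N_vf|^2\le125L^3\lambda\iint\zeta_j\Dn_{v,\lambda}\le125L^3\lambda\,\En\gamma_j .
\]
Combining these two bounds with \eqref{lower} and \eqref{tube}, we arrive at
\[
\theta^{3/2}\le C\big(L^{-1/3}+L^4\gamma_j\big).
\]
The choice $L=\min\{2^{j-2},\gamma_j^{-3/13}\}$ proves \eqref{claim}.

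Finally, we raise \eqref{claim} to the power $91$ and use $\theta\le C$. This gives $\sup_{\Gamma_j}\Theta^{137}\le C(\gamma_j^7+2^{-j})$, and Proposition \ref{key} completes the proof.
\end{proof}

\begin{rem}\label{apex}
The class of finite-energy solutions is invariant under translations. Thus Proposition \ref{conc} holds, with the same constant, for the light cone with any vertex.
\end{rem}

\subsection{Decay in the whole space}
We first relate $\Theta$ to the $L^6$ norm. The next lemma is a refined Sobolev inequality of the type found in \cite{GMO}, which we prove by Hedberg's argument \cite{He}.

\begin{lem}\label{sob}
For every $s\in\R$, we have $\|\phi(s)\|_{L^6}^6\le C\En^3\sup_y\Theta(s,y)^2$.
\end{lem}

\begin{proof}
Put $\kappa^2:=\En\sup_y\Theta(s,y)$, which we may assume positive. Let $M$ be the Hardy--Littlewood maximal function of $|\nabla f(s)|$. By the Poincar\'e inequality on dyadic balls, for almost every $x$ and all $0<r\le1$,
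\[
f(s,x)\le CrM(x)+\frac1{|B(x,r)|}\int_{B(x,r)}f(s)\le CrM(x)+Cr^{-1/2}\kappa .
\]
Where $M\ge\kappa$, we take $r=(\kappa/M)^{2/3}$ and get $f^6\le C\kappa^4M^2$. Where $M<\kappa$, we take $r=1$ and get $f^6\le C\kappa^4f^2$. It remains to integrate and use $\|M\|_{L^2}^2+\|f(s)\|_{L^2}^2\le C\En$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{MT1}]
Call a time $s$ \emph{exceptional} if $\|\phi(s)\|_{L^6}>\varepsilon\En^{1/2}$. Consider a finite set of exceptional times whose mutual distances are at least $3$. By Lemma \ref{sob}, to each such time $s$ we can attach a point $y$ with
\begin{equation}\label{bad}
\Theta(s,y)\ge c\,\varepsilon^3 .
\end{equation}
Let $Z$ be the resulting set of points $(s,y)$. We say that two points $(s,y)$ and $(\tilde s,\tilde y)$ of $Z$ are \emph{linked} if $|y-\tilde y|\le|s-\tilde s|+2$.

\medskip

\textbf{Step 1: points that are pairwise not linked.} Let $(s_i,y_i)$, $1\le i\le n$, be such points, with $s_1<\dots<s_n$. Define
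\[
K_i:=\bigcup_{k\le i}B(y_k,1+s_i-s_k).
\]
Then $K_{i+1}$ is the disjoint union of $B(y_{i+1},1)$ and the closed $(s_{i+1}-s_i)$-neighborhood of $K_i$. By Lemma \ref{energy}(2) and induction, followed by \eqref{thetaE} and \eqref{bad},
\[
\En\ge\int_{K_n}e(s_n,x)\,dx\ge\sum_{i=1}^n\int_{B(y_i,1)}e(s_i,x)\,dx\ge c\,n\,\varepsilon^3\En .
\]
Hence $n\le C\varepsilon^{-3}$.

\medskip

\textbf{Step 2: points that are pairwise linked.} Take $n$ such points, and let $Y_0$ be the set of their times. If $Y_k$ has at least two elements, divide its convex hull into four closed intervals of equal length, and let $Y_{k+1}$ be the part of $Y_k$ in an interval containing the most elements. The process stops at a singleton $Y_l=\{s_*\}$, and $n\le4^l$. Let $(s_*,y_*)$ be the corresponding point.

For $k<l$, choose $s_k\in Y_k$ farthest from $s_*$, let $(s_k,y_k)$ be the corresponding point, and put $r_k:=|s_k-s_*|$. Then $r_k\ge3$ and $\frac12\operatorname{diam}Y_k\le r_k\le\operatorname{diam}Y_k$. Since $\operatorname{diam}Y_{k+1}\le\frac14\operatorname{diam}Y_k$, we have $r_{k+1}\le r_k/2$.

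At least $l/2$ of the times $s_k$ lie on the same side of $s_*$. Suppose that they lie in its future, the other case being symmetric. We move the origin to $(s_*-3,y_*)$. Then $(s_k,y_k)$ has time coordinate $r_k+3$, while $|y_k-y_*|\le r_k+2$. So it belongs to some $\Gamma_j$, and then $2^{j-1}\le r_k<2^{j+1}$. Each $j$ arises from at most two indices $k$. Consequently \eqref{bad} holds at some point of $\Gamma_j$ for at least $l/4$ values of $j$. By Proposition \ref{conc} and Remark \ref{apex}, $l\le C\varepsilon^{-411}$. Hence $n\le\exp(C\varepsilon^{-411})$.

\medskip

\textbf{Step 3: conclusion.} By the Erd\H os--Szekeres bound \cite{ES}, a graph with no independent set of size $n_1$ and no clique of size $n_2$ has fewer than $\binom{n_1+n_2-2}{n_1-1}\le n_2^{n_1-1}$ vertices. We apply it to the graph of linked pairs. Steps 1 and 2 give
\[
\#Z\le\exp(C\varepsilon^{-414}).
\]
Now choose $Z$ of maximal cardinality. Every exceptional time lies within distance $3$ of a time of $Z$, so the exceptional set is covered by $6\,\#Z$ intervals of length one. This is the second assertion of the theorem, after enlarging $C$.

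In particular, the exceptional set is bounded for each $\varepsilon$, that is, $\|\phi(t)\|_{L^6}\to0$ as $t\to\pm\infty$. Interpolation with $\|\phi(t)\|_{L^2}^2\le2\En$ gives the remaining values of $q$.
\end{proof}

\section{Decay of the local energy}

\subsection{Proof of Theorem \ref{MT2}}
The finitely many terms with $2^{j-1}<R+2$ are each at most $\En^7$. Assume then that $2^{j-1}\ge R+2$, and let $(s,y)\in\Gamma_j$ with $|y|\le(1-\delta)|s|$. For $v:=y/s$ we have $\sigma\ge\delta$. On the cylinder $V:=[s-2,s+2]\times B(y,R+2)$ we have $\zeta_j=1$ and $\Phi_{v,1}\le R+5$. Therefore \eqref{pos} gives
\begin{equation}\label{almost}
\iint_V\Big(\sum_i|D_i'\phi|^2+|\phi|^2+|\bE'|^2+|\bB'|^2\Big)\le C_{\delta,R}\,\En\gamma_j .
\end{equation}
Only the time derivative in the rest frame is missing. Let $\eta\ge0$ be a translate of a fixed smooth function, supported in $V$ and equal to $1$ on $[s-1,s+1]\times B(y,R+1)$. Since $\mathcal L=-|D_0'\phi|^2+\sum_i|D_i'\phi|^2+|\phi|^2$, the second identity in \eqref{laws} and \eqref{almost} yield
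\[
\iint\eta\,|D_0'\phi|^2=\iint\eta\Big(\sum_i|D_i'\phi|^2+|\phi|^2\Big)-\frac12\iint|\phi|^2\,\Box\eta\le C_{\delta,R}\,\En\gamma_j .
\]
The Lorentz transformation and its inverse are bounded in terms of $\delta$. Hence $e$ is at most $C_\delta$ times the energy density in the primed frame. Using Lemma \ref{energy}(2), we conclude that
\[
2\int_{B(y,R)}e(s,x)\,dx\le\int_{s-1}^{s+1}\int_{B(y,R+1)}e\,dx\,dt\le C_{\delta,R}\,\En\gamma_j .
\]
The theorem now follows from Proposition \ref{key}. \qed

\subsection{Proof of Corollary \ref{cor}}
In Coulomb gauge, the second equation in \eqref{mkg} with $\nu=0$ reads $\Delta A_0=\mathrm{Im}(\overline\phi D_0\phi)$. The embedding $L^{6/5}\subset\dot H^{-1}$ and Theorem \ref{MT1} give
\[
\|\nabla A_0\|_{L^2}\le C\|\phi\|_{L^3}\|D_0\phi\|_{L^2}\longrightarrow0 .
\]
Moreover $\sum_i\|\nabla A_i\|_{L^2}^2=\|\bB\|_{L^2}^2\le2\En$. Thus all the $A_\mu(t)$ are bounded in $L^6$, and
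\[
\|A_\mu\phi\|_{L^2}\le\|A_\mu\|_{L^6}\|\phi\|_{L^3}\longrightarrow0 .
\]
It follows that $D_\mu\phi-\partial_\mu\phi$ and $F_{0i}-\partial_tA_i$ tend to zero in $L^2$. The last assertion is then a consequence of the conservation of $\En$. \qed

\end{document}
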